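\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\title[Markov chains with rational jumps]{Markov chains on finite fields with rational jumps mix in logarithmic time for almost all primes}
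\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any rational function $f$ of degree at least two over a number field, and consider the Markov chain $X_{t+1}=f(X_t)+\varepsilon_{t+1}$ on the residue fields $\F_q$. We show that in almost all characteristics, whenever $f$ is a bijection, the mixing time has order $\log q$. The previous bound for general $f$ was almost linear in $q$ and limited to prime fields. We also show that $f$ and the translations generate expander graphs for most primes, treat non-bijective $f$ when the steps are wide enough, and prove cutoff from a typical starting point for permutation polynomials when the steps have small atoms. The proofs transfer a spectral gap from small primes to large ones, using the zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}
Simple random walk on $\F_p$ needs order $p^2$ steps to mix. Chatterjee and Diaconis \cite{CD} showed that applying a typical bijection between the steps brings this down to order $\log p$, and asked for explicit bijections with the same effect. The natural candidates are the chains
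\begin{equation}
\label{eq: chain}
X_{t+1}=f(X_t)+\varepsilon_{t+1},
\end{equation}
where $f$ is a rational function and the $\varepsilon_t$ are independent with a common law $\mu$. For non-linear bijections $f$, He \cite{He} proved that $O(p^{1+\epsilon})$ steps suffice. He left open the true order of the mixing time, and asked about fields that are not prime. The order $\log p$ was then established for $f(x)=1/x$ by He, Pham and Xu \cite{HPX}, using expansion in $\mathrm{SL}_2(\F_p)$. No such group is available once $f$ has degree two or more.

In this paper we determine the order of the mixing time for every fixed $f$ of degree at least two and almost all primes, over $\F_p$ and over its extensions of bounded degree. The argument uses no special structure of $f$.

\subsection{Main results}
Fix a number field $E$ of degree $n$ with ring of integers $\cO$, and a $\Q$-basis $\omega_1,\dots,\omega_n\in\cO$ of $E$. The setting of \cite{He} is $E=\Q$. Fix $f=P/Q\in E(x)$ of degree $d\geq 2$, where $P,Q\in\cO[x]$ have no common root.

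We discard once and for all finitely many primes $p$: those which are at most $d$, ramify in $E$, divide the index of $\bigoplus\Z\omega_i$ in $\cO$, or divide the norm of the resultant of $P$ and $Q$ viewed as forms of degree $d$. Proportions are taken among the remaining primes. A \emph{reduction of $f$ at $p$} consists of a residue field $\F_q=\cO/\fp$ with $\fp\mid p$, and a map $\F_q\to\F_q$, also written $f$, which equals $P/Q$ wherever $Q\neq0$. We write $K$ for the transition matrix of \eqref{eq: chain} on $\F_q$, and $t_{mix}$ for the first time at which the total variation distance to stationarity is at most $1/4$ from every starting point.

\begin{theorem}
\label{thm: bijective}
Let $\mu$ be a finitely supported probability measure on $\cO$ whose support lies in no proper affine $\Q$-subspace of $E$. There are constants $C,c>0$ such that for every $Y\geq3$, all but a proportion $C(\log Y)^{-c}$ of the primes $p\leq Y$ have the following property. For every bijective reduction of $f$ at $p$, the chain \eqref{eq: chain} satisfies
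\begin{equation*}
c\log q\leq t_{mix}\leq C\log q.
\end{equation*}
The same holds for the lazy chain $(I+K)/2$.
\end{theorem}

\begin{remark}
When $E=\Q$, the hypothesis only says that $\mu$ is not a point mass, so the steps $\pm\gamma$ are allowed. Examples of bijections are Dickson polynomials, such as $x^5-5x^3+5x$ for $q\equiv\pm2\pmod 5$, R\'edei functions, maps coming from isogenies of elliptic curves, and compositions of these with M\"obius maps (see \cite{GMS}). For a field that is not prime, take $\Z[i]/(p)$ with $p\equiv3\pmod4$ and $p\equiv\pm2\pmod5$, the map $x^5$, and the steps $\pm1,\pm i$.
\end{remark}

The next two results do not assume that $f$ is a bijection. Given a reduction of $f$, form the multigraph on $\F_q$ with edges $\{x,f(x)\}$ and $\{x,x+\omega_i\}$. Its \emph{Cheeger constant} is the minimum of $e(\mathcal S,\mathcal S^c)/|\mathcal S|$ over $0<|\mathcal S|\leq q/2$.

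\begin{theorem}
\label{thm: expander}
There are constants $C,c>0$ such that for all $\epsilon>0$ and all $Y$, the proportion of primes $p\leq Y$ at which some reduction of $f$ has Cheeger constant at most $\epsilon$ is at most $C\epsilon^c$.
\end{theorem}

So these graphs form an expander family once a set of primes of arbitrarily small upper density is removed.

\begin{theorem}
\label{thm: non-bijective}
There are constants $C,c>0$ with the following property. Let $\mu$ be a probability measure on $\cO$ with $\|\mu-\mu(\cdot+\omega_i)\|_{TV}\leq\delta$ for each $i$. Then for every $Y$, for all but a proportion $C\delta^c$ of the primes $p\leq Y$ and every reduction of $f$ at $p$, the chain \eqref{eq: chain} has a unique stationary distribution $\pi$, and
\begin{equation*}
\max_{x\in\F_q}\|K^t(x,\cdot)-\pi\|_{TV}\leq \sqrt q\;2^{-\lfloor t/2\rfloor}.
\end{equation*}
\end{theorem}

For instance, this applies to the square-and-add chain with steps uniform on a long fixed interval, including the case $p\equiv1\pmod4$. For polynomials and steps with small atoms, we can also find the constant in the mixing time from a typical starting point. Let $H(\mu)$ be the Shannon entropy of $\mu$.

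\begin{theorem}
\label{thm: cutoff}
For each $d\geq2$ there is $c(d)>0$ with the following property. Let $f\in\Z[x]$ have degree $d$, and let $\mu$ be finitely supported on $\Z$ with $\max\mu\leq c(d)$. Then there is a set of primes of density one such that, as $p\to\infty$ through those members for which $f$ permutes $\F_p$, we have for every $0<\epsilon<1$
\begin{equation*}
\frac1p\sum_{x\in\F_p}\|K^t(x,\cdot)-\pi\|_{TV}\to
\begin{cases}
1&\text{if } t=\lfloor(1-\epsilon)\log p/H(\mu)\rfloor,\\
0&\text{if } t=\lceil(1+\epsilon)\log p/H(\mu)\rceil,
\end{cases}
\end{equation*}
where $\pi$ is the uniform distribution.
\end{theorem}

\begin{remark}
All of these results use the zero-free half-plane for Dedekind zeta functions (Theorem \ref{thm: zero-free}), which was proved in the recent preprints \cite{CT,Liu}. It is the only recent result that we rely on, and it is also a consequence of the generalized Riemann hypothesis. Our method averages over primes with $f$ and $\mu$ fixed. Unlike the bound in \cite{He}, it says nothing about an individual large prime. It also does not reach the chain $x^2\pm1$ with $p\equiv1\pmod 4$ discussed in \cite{DHI,He}.
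\end{remark}

The theorems come from one spectral estimate. Let
\begin{equation*}
I_N=\Big\{\sum_i u_i\omega_i: u_i\in\Z,\ |u_i|\leq N\Big\},
\end{equation*}
and let $A_N$ be the operator averaging over translations by $I_N$. Let $F$ be the operator $\phi\mapsto\phi\circ f$ on $\ell^2(\F_q)$.

\begin{theorem}
\label{thm: spectral}
Fix $0<\theta<1$. Let $\nu_N(p)$ be the maximum, over all reductions of $f$ at $p$, of the number of singular values of $A_NFA_N$ which exceed $\theta$. There are constants $C,c,N_0>0$ such that the following hold.
\begin{enumerate}
\item For all $N\geq1$ and all $Y$, the proportion of primes $p\leq Y$ with $\nu_N(p)\geq2$ is at most $CN^{-c}$.
\item For each fixed $N\geq N_0$, the average of $\nu_N(p)$ over $p\leq Y$ is bounded in $Y$.
\end{enumerate}
\end{theorem}

The exponential sum bounds of \cite{He} handle intervals of length $p^{1/2+\epsilon}$, while here the length $N$ may stay bounded. The theorem is trivial for primes much smaller than $N$, and the idea is to carry it from these primes to all larger ones.

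The moments of a suitable matrix $M_p$ count solutions modulo $p$ of systems of equations. By the prime ideal theorem, the average count over primes of size $Y$ is close to the number of Galois orbits of complex solutions. We never compute this number, and use only that it does not depend on $Y$. Thus $\tr h(M_p)$ has nearly the same average at scales $Y$ and $Y^2$, for polynomials $h$ of degree a small multiple of $\log Y$ which vanish to high order at $0$. We take a sequence of such polynomials $h_j$ approaching a step function, with $h_{j+1}\leq(1+o(1))h_j$ pointwise. The average number of large eigenvalues then barely grows from one scale to the next, and the losses are summable.

\subsection{Related work}
For linear $f$, the chain \eqref{eq: chain} was introduced by Chung, Diaconis and Graham \cite{CDG}. Eberhard and Varj\'u \cite{EV} proved cutoff for it for almost all moduli, when the steps have enough entropy. The result of \cite{HPX} for $1/x$ holds for all large primes and rests on the theorem of Bourgain and Gamburd \cite{BG}. Shkredov \cite{Sh} studied a multiplicative variant, and improved the bound of \cite{He} to $O(p\log p)$ for $x^2$ with $p\equiv3\pmod4$. Helfgott \cite{Hel} asked whether $x+1$ and $x^3$ give an expander family, and more generally for expanders generated by non-linear maps.

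Averaging collision counts over primes with the prime ideal theorem is an idea of Breuillard and Varj\'u. They used it to deduce irreducibility of random polynomials from mixing \cite{BV1}, and cutoff for the $ax+b$ chain from irreducibility \cite{BV2}. Our comparison of scales removes the need for any irreducibility theorem. Testing traces against well-chosen polynomials, in place of single powers, is inspired by the work of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. The random choice which starts the induction follows Alon and Roichman \cite{AR}. Section \ref{sec: generic} is in the spirit of the freeness theorems of White \cite{Wh} and Cohen \cite{Co} for translations and powers.

\subsection{Outline}
Section \ref{sec: generic} shows that few of the relevant systems of equations have infinitely many solutions. Section \ref{sec: counting} counts the solutions of the others on average over primes. Section \ref{sec: spectral} carries out the induction on scales and proves Theorem \ref{thm: spectral}. The remaining theorems are deduced in Section \ref{sec: mixing}.

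\subsection{Notation}
Unmarked norms are $\ell^2$ norms or the corresponding operator norms. The singular values of a matrix are $s_1\geq s_2\geq\cdots$, padded with zeros. We write $\Pi$ for the orthogonal projection onto constants, and $S_a\phi(x)=\phi(x+a)$. Each column of $F$ has at most $2d$ non-zero entries, so $\|F\|\leq\sqrt{2d}$. The constants $C,c$ and all implied constants may change between occurrences. Unless stated otherwise, they may depend on $E$, the $\omega_i$, $f$ and $\theta$.

\section{Closed walks at a generic point}
\label{sec: generic}
Given $L\geq2$ pairs $(a_i,b_i)\in\cO^2$, put
\begin{equation*}
g_i(x)=f(x+a_i)+b_i,\qquad 1\leq i\leq L.
\end{equation*}
To each \emph{word} $w=(i_1,j_1,\dots,i_k,j_k)\in\{1,\dots,L\}^{2k}$ we attach the system
\begin{equation}
\label{eq: system}
y_s=g_{i_s}(x_{s-1}),\qquad y_s=g_{j_s}(x_s)\qquad(1\leq s\leq k),
\end{equation}
where $x_k=x_0$, and $y=g_i(x)$ stands for $P(x+a_i)=(y-b_i)Q(x+a_i)$. It has $2k$ equations in $2k$ unknowns.

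Throughout this section, $\kk$ is an algebraically closed field with a homomorphism $\cO\to\kk$, whose characteristic is zero or a prime that was not discarded. Then $f$ is separable of degree $d$ over $\kk$. Let $\Sigma\subset\mathbf P^1(\kk)$ consist of $\infty$ and the critical values of $f$. Call $(a,b)\in\kk^2$ \emph{generic} if $\Sigma\cap(\Sigma+b)=\{\infty\}$ and the map $z\mapsto f(z+a)$ is injective on $f^{-1}(\Sigma+b)\subset\mathbf P^1(\kk)$.

\begin{lemma}
\label{lem: Delta}
There is a non-zero $\Delta\in\cO[a,b]$ such that for every $\kk$, each pair with $\Delta(a,b)\neq0$ is generic.
\end{lemma}
\begin{proof}
Suppose first that $\kk$ has characteristic zero. The first condition excludes finitely many $b$. For distinct $z,z'\in\mathbf P^1(\kk)$, the equation $f(z+a)=f(z'+a)$ has finitely many solutions $a$, since $f$ is neither constant nor periodic. So for each $b$, the second condition excludes finitely many $a$.

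By Chevalley's theorem, the pairs that are not generic form a constructible subset of the affine plane over $\cO$ with the discarded primes inverted. We have just seen that this subset misses the generic point. It therefore lies in a proper closed subset, on which some non-zero $\Delta$ vanishes.
\end{proof}

For the rest of this section, assume that in $\kk$,
\begin{equation}
\label{eq: Delta}
\Delta(a_i-a_j,\,b_l-b_j)\neq0\qquad\text{whenever } i\neq j \text{ and } j\neq l.
\end{equation}
The set $\Sigma_i=\Sigma+b_i$ consists of $\infty$ and the critical values of $g_i$. For $i\neq j$ and $j\neq l$, condition \eqref{eq: Delta} gives
\begin{equation}
\label{eq: generic}
\Sigma_i\cap\Sigma_j=\{\infty\},\qquad g_i\text{ is injective on }g_j^{-1}(\Sigma_l).
\end{equation}

Let $\Omega$ be an algebraic closure of the rational function field $\kk(z)$. Let $\mathcal G$ be the bipartite multigraph on two copies of $\Omega\setminus\kk$, with an edge of color $i$ joining each left vertex $x$ to the right vertex $g_i(x)$. A walk is \emph{proper} if consecutive edges have different colors.

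\begin{lemma}
\label{lem: proper}
Let $x_0,y_1,x_1,\dots,y_r,x_r$ be a proper walk in $\mathcal G$ with $r\geq1$, starting on the left. Then the Galois closure $\cN$ of $\kk(x_0)/\kk(y_1)$ is linearly disjoint from $\kk(x_1,\dots,x_r)$ over $\kk(y_1)$. In particular, $x_0$ has degree $d$ over $\kk(x_1,\dots,x_r)$, and so $x_r\neq x_0$.
\end{lemma}
\begin{proof}
Name the colors as in \eqref{eq: system}, so $i_s\neq j_s$ and $j_s\neq i_{s+1}$. Put $\cF_0=\kk(y_1)$ and $\cF_s=\kk(x_1,\dots,x_s)$, and note that $y_{s+1}\in\cF_s$. We use induction on $r$. The field $\cN$ is linearly disjoint from $\cF_{r-1}$, trivially if $r=1$ and by induction otherwise. Also $[\cF_s:\cF_{s-1}]=d$ for $1\leq s\leq r-1$. This is clear for $s=1$, and for $s\geq2$ it follows from the induction hypothesis for the reversed walk from $x_s$ to $x_1$.

Let $\cN'$ be the Galois closure of $\kk(x_r)/\kk(y_r)$, and suppose that the lemma fails. Since $\cF_r\subseteq\cN'\cF_{r-1}$, the intersection $\cN\cF_{r-1}\cap\cN'\cF_{r-1}$ is then a non-trivial Galois extension of $\cF_{r-1}$. By linear disjointness it equals $\mathcal D\cF_{r-1}$, for a non-trivial Galois extension $\mathcal D$ of $\kk(y_1)$ inside $\cN$. The degree of $\mathcal D$ divides $d!$, so $\mathcal D$ is tamely ramified. By the Riemann--Hurwitz formula, it ramifies over some finite value $y_1=v$. Necessarily $v\in\Sigma_{i_1}$.

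We now construct places $\fP_s$ of $\cF_s$ for $0\leq s\leq r-1$, each unramified over the previous one, such that
\begin{equation*}
y_{s+1}(\fP_s)\notin\Sigma_{j_{s+1}}.
\end{equation*}
Let $\fP_0$ be the place $y_1=v$, which works by the first part of \eqref{eq: generic}. Given $\fP_{s-1}$, the map $g_{j_s}$ is unramified over $\eta=y_s(\fP_{s-1})$. Since $[\cF_s:\cF_{s-1}]=d$, the pullback of this cover to $\cF_{s-1}$ is irreducible, with function field $\cF_s$. So $\cF_s$ has $d$ places over $\fP_{s-1}$, all unramified, and at these $x_s$ takes the $d$ distinct values in $g_{j_s}^{-1}(\eta)$. By the second part of \eqref{eq: generic}, at most one of these values lies in $g_{i_{s+1}}^{-1}(\Sigma_{j_{s+1}})$. As $d\geq2$, we can choose $\fP_s$.

Since $y_r(\fP_{r-1})\notin\Sigma_{j_r}$, the place $\fP_{r-1}$ is unramified in $\cN'\cF_{r-1}$, and hence in $\mathcal D\cF_{r-1}$. It is also unramified over $\kk(y_1)$. So $\mathcal D$ has an unramified place over $v$, which is impossible for a Galois extension ramified over $v$.
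\end{proof}

\begin{proposition}
\label{prop: degenerate}
Under \eqref{eq: Delta}, the system \eqref{eq: system} has infinitely many solutions in $\kk$ for at most a proportion $(4d^2/L)^k$ of the words $w$.
\end{proposition}
\begin{proof}
Each left vertex of $\mathcal G$ meets one edge of each color. Each right vertex meets $d$ edges of each color, which we number from $1$ to $d$. Among the edges with a given number, no two of the same color share a vertex. A cycle among them would be a closed proper walk, so by Lemma \ref{lem: proper} they form a forest of maximum degree at most $L$.

The adjacency operator of such a forest has norm at most $2\sqrt L$. Indeed, after rooting the trees it equals $J+J^*$, where $J$ has at most one non-zero entry in each row and at most $L$ in each column. So the adjacency operator of $\mathcal G$ has norm at most $2d\sqrt L$, and at most $(4d^2L)^k$ closed walks of length $2k$ start at the left vertex $z$.

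If \eqref{eq: system} has infinitely many solutions, the solution set contains an irreducible curve. Any one coordinate determines the others up to finitely many choices, so all coordinates are non-constant on this curve. Embedding its function field in $\Omega$ with $x_0\mapsto z$ gives a closed walk at $z$ with color sequence $w$. Since there are $L^{2k}$ words, the result follows.
\end{proof}

\section{Counting solutions with the prime ideal theorem}
\label{sec: counting}
The following theorem is due to Cureton and Thorner \cite[Theorem 1.1]{CT}, and Liu \cite{Liu} obtained a wider half-plane. Both build on the case of $\Q(\sqrt{-3})$ proved in \cite{OAI}. Any absolute constant less than $1$ would serve in place of $31/32$.

\begin{theorem}
\label{thm: zero-free}
For every number field $\cK$, the Dedekind zeta function $\zeta_\cK(s)$ has no zeros with $\operatorname{Re}s>31/32$.
\end{theorem}

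Fix a smooth function $\psi\geq0$ supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. Let $\Delta_\cK$ be the absolute value of the discriminant of $\cK$, and let $a_\cK(p)$ be the number of prime ideals of $\cK$ of norm $p$.

\begin{lemma}
\label{lem: prime ideal}
For $Y\geq2$, with an absolute implied constant,
\begin{equation*}
\sum_p a_\cK(p)\psi(p/Y)\log p=Y\int\psi+O\big(Y^{63/64}([\cK:\Q]+\log\Delta_\cK)\big).
\end{equation*}
\end{lemma}
\begin{proof}
Prime powers and primes of higher degree contribute $O([\cK:\Q]Y^{1/2}\log Y)$. Up to this error, the sum equals
\begin{equation*}
-\frac1{2\pi i}\int_{\operatorname{Re}s=2}\frac{\zeta_\cK'}{\zeta_\cK}(s)\widetilde\psi(s)Y^s\,ds,
\end{equation*}
where the Mellin transform $\widetilde\psi$ decays rapidly in vertical strips. Suppose that $63/64\leq\operatorname{Re}s\leq2$ and $|s-1|\geq1/64$. Every zero is then at distance at least $1/64$ from $s$, so \cite[Proposition 5.7]{IK} gives
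\begin{equation*}
\frac{\zeta_\cK'}{\zeta_\cK}(s)=O\big(\log\Delta_\cK+[\cK:\Q]\log(|s|+3)\big).
\end{equation*}
Move the contour to $\operatorname{Re}s=63/64$. The pole at $1$ gives the main term.
\end{proof}

Let $Y$ be large, and let $\cE$ be a set of at most $\sqrt Y$ primes. We write $\E_Y$ for the average over primes $p\notin\cE$ with weights proportional to $\psi(p/Y)\log p$. For any function $\varphi\geq0$ on the primes,
\begin{equation}
\label{eq: unweight}
\sum_{\substack{5Y/4\leq p\leq7Y/4\\p\notin\cE}}\varphi(p)\leq\frac{CY}{\log Y}\,\E_Y\varphi.
\end{equation}

\begin{proposition}
\label{prop: count}
Let $\cV$ be a system of $s$ polynomial equations in $s$ unknowns, of degree at most $d+1$, with integer coefficients bounded by $e^h$, where $h\geq1$. Suppose that $\cV(\overline\Q)$ is finite and has $r$ Galois orbits. Let $N_\cV(p)=|\cV(\F_p)|$ if $\cV(\overline\F_p)$ is finite, and $N_\cV(p)=0$ otherwise. Then
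\begin{equation*}
|\E_YN_\cV(p)-r|\leq C_0^s\,h\,Y^{-1/64},
\end{equation*}
where $C_0\geq1$ depends only on $d$.
\end{proposition}
\begin{proof}
In this proof $C$ depends only on $d$. By B\'ezout's inequality, $\cV(\overline\Q)$ has at most $(d+1)^s$ points, and $N_\cV(p)\leq(d+1)^s$. By the arithmetic B\'ezout inequality \cite[Corollary 2.11]{KPS}, each point of $\cV(\overline\Q)$ has logarithmic Weil height at most $C^sh$.

Choose a linear form $\ell$, with integer coefficients bounded by $C^s$, which separates these points. Let $\Phi\in\Z[x]$ be the primitive squarefree polynomial whose roots are the values of $\ell$ on them. Its coefficients and its discriminant are bounded by $\exp(C^sh)$. Let $\cK_1,\dots,\cK_r$ be the fields generated by one point from each orbit. These are the fields defined by the irreducible factors of $\Phi$. So each $\Delta_{\cK_i}$ divides the discriminant of $\Phi$, and $\log\Delta_{\cK_i}\leq C^sh$.

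Call $p$ \emph{special} if it divides the leading coefficient or the discriminant of $\Phi$, or if some point of $\cV(\overline\Q)$ is not integral at a place over $p$. There are at most $C^sh$ special primes. Suppose that $p$ is not special, and fix a place of $\overline\Q$ over $p$. Reduction gives an injection $\cV(\overline\Q)\to\cV(\overline\F_p)$ which commutes with Frobenius.

By \cite[Theorem 2.1]{DOSS}, there is a positive integer $\mathfrak A$ with $\log\mathfrak A\leq C^sh$ such that $|\cV(\overline\F_p)|=|\cV(\overline\Q)|$ whenever $p\nmid\mathfrak A$. For such $p$ the injection is a bijection, and counting the fixed points of Frobenius gives
\begin{equation*}
N_\cV(p)=\sum_{i=1}^r a_{\cK_i}(p).
\end{equation*}
This identity thus fails for at most $C^sh$ primes, and both sides are always at most $C^s$. These primes and the primes in $\cE$ change the weighted sum by at most $C^shY^{1/2}\log Y$. The result follows by applying Lemma \ref{lem: prime ideal} to each $\cK_i$, and to $\Q$ for the normalization.
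\end{proof}

\section{Singular value bounds}
\label{sec: spectral}
We treat all residue fields over $p$ together by working on the ring $\cO/p$, which is their product and has $p^n$ elements. Let $F_p$ be the matrix indexed by $\cO/p$ whose $(x,y)$ entry is $1$ if $P(x)=yQ(x)$, and $0$ otherwise. Its row sums are at most $1$ and its column sums at most $d^n$, so $\|F_p\|^2\leq d^n$. Since the $\omega_i$ form a basis of $\cO/p$, and the poles have density $O(1/p)$,
\begin{equation}
\label{eq: complete}
\|A_N-\Pi\|=O(p/N),\qquad \|\Pi F_p\Pi-\Pi\|=O(1/p).
\end{equation}
Given pairs $(a_i,b_i)$ as in Section \ref{sec: generic}, define
\begin{equation*}
T_p=\frac1L\sum_{i=1}^LS_{a_i}F_pS_{b_i},\qquad M_p=d^{-n}\,T_pT_p^*.
\end{equation*}
The eigenvalues of $M_p$ lie in $[0,1]$.

\subsection{Moments}
Suppose that all $a_i$ and $b_i$ lie in $I_B$, where $B\geq2$, and that \eqref{eq: Delta} holds in $E$. Let $\cE$ consist of the discarded primes and the primes dividing the norm of one of the numbers in \eqref{eq: Delta}. Then $|\cE|=O(L^3\log B)$.

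\begin{lemma}
\label{lem: moments}
There are numbers $r_k$, independent of $Y$, such that for all $k\geq1$ and all large $Y\geq\max(\sqrt B,|\cE|^2)$,
\begin{equation*}
|\E_Y\tr M_p^k-r_k|\leq C_1^k\big(Y^{-1/100}+Y^nL^{-k}\big).
\end{equation*}
Neither the constant $C_1\geq1$ nor the meaning of ``large'' depends on $L$, $B$ or the pairs $(a_i,b_i)$.
\end{lemma}
\begin{proof}
The trace of $(T_pT_p^*)^k$ is the average over words $w$ of the number of solutions of \eqref{eq: system} in $\cO/p$. In a $\Z$-basis of $\cO$, the system becomes a system $\cV_w$ of $2kn$ equations in $2kn$ unknowns. Its degree is at most $d+1$ and its coefficients are integers of size $B^{O(1)}$. The solutions in $\cO/p$ are the points of $\cV_w(\F_p)$.

Let $\kk$ be $\overline\Q$, or $\overline\F_p$ with $p\notin\cE$. Then $\cO\otimes\kk\cong\kk^n$, so $\cV_w(\kk)$ is the product of the solution sets of \eqref{eq: system} over the $n$ homomorphisms $\cO\to\kk$. Proposition \ref{prop: degenerate} applies to each of them. Hence for each $p\notin\cE$, the proportion of words for which $\cV_w(\overline\Q)$ or $\cV_w(\overline\F_p)$ is infinite is at most $2n(4d^2/L)^k$. Every word has $|\cV_w(\F_p)|\leq p^nd^{nk}$, so these words contribute at most $C^kY^nL^{-k}$.

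Each of the other words contributes $N_{\cV_w}(p)$. We apply Proposition \ref{prop: count} with $h=O(\log Y)$ to every $w$ for which $\cV_w(\overline\Q)$ is finite, and average over $w$.
\end{proof}

\subsection{Test polynomials}
For an integer $m\geq1$ and $0<\tau<1$, let
\begin{equation*}
h_{m,\tau}(x)=\sum_{\tau m\leq i\leq m}\binom mi x^i(1-x)^{m-i}.
\end{equation*}
For $0\leq x\leq1$, this is the probability of at least $\tau m$ successes in $m$ independent trials with success probability $x$. Only the powers $x^k$ with $\tau m\leq k\leq m$ occur in $h_{m,\tau}$, and the absolute values of its coefficients sum to at most $3^m$. The next inequality has no additive error. This matters because it will be summed over $p^n$ eigenvalues.

\begin{lemma}
\label{lem: sigmoid}
If $0<\tau<\tau'<1$, then for all $0\leq x\leq1$,
\begin{equation*}
\big(1-e^{-2m(\tau'-\tau)^2}\big)\,h_{2m,\tau'}(x)\leq h_{m,\tau}(x).
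\end{equation*}
\end{lemma}
\begin{proof}
Run $2m$ trials and condition on the total number of successes. The first $m$ trials are then a sample without replacement. If the total is at least $2m\tau'$, Hoeffding's inequality \cite[Section 6]{Ho} shows that this sample has fewer than $\tau m$ successes with probability at most $e^{-2m(\tau'-\tau)^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: spectral}}
We may assume that $N$ is large. Set
\begin{equation*}
\kappa=100(1+\log(3C_1)),\qquad \tau=\frac{\theta^2}{16d^n},\qquad m=\Big\lfloor\frac{\log N}{3\kappa}\Big\rfloor,
\end{equation*}
and for $j\geq0$ let
\begin{equation*}
m_j=2^jm,\qquad Y_j=e^{\kappa m_j},\qquad \tau_j=(2-2^{-j/4})\tau,\qquad h_j=h_{m_j,\tau_j}.
\end{equation*}
Thus $Y_{j+1}=Y_j^2$ and $N\geq Y_0^3$. Take $L=m^2$ and $B=\lfloor Y_0^2\rfloor$.

\emph{The first scale.} Choose all the $a_i$ and $b_i$ independently and uniformly from $I_B$. By the Schwartz--Zippel lemma, \eqref{eq: Delta} fails in $E$ with probability $O(L^3/B)$. Let $Y_0\leq p\leq2Y_0$. The matrix $T_p$ is an average of $L$ independent matrices of bounded norm. Its mean $A_BF_pA_B$ is within $O(1/Y_0)$ of $\Pi$, by \eqref{eq: complete}. The matrix Hoeffding inequality \cite[Theorem 1.3]{Tr}, applied to the self-adjoint dilations, gives
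\begin{equation*}
\Prob\big(\|T_p-A_BF_pA_B\|\geq u\big)\leq2p^ne^{-cLu^2}.
\end{equation*}
For $u=m^{-1/4}/2$, the sum of these probabilities over $p\leq2Y_0$ is at most $\exp(O(m)-cm^{3/2})$. We may therefore fix pairs $(a_i,b_i)$ which satisfy \eqref{eq: Delta} in $E$, and for which $\|T_p-\Pi\|\leq m^{-1/4}$ for all primes $Y_0\leq p\leq2Y_0$. The same pairs will be used at every scale. Note that $|\cE|=O(m^7)$, so Lemma \ref{lem: moments} applies for all $Y\geq Y_0$.

For these primes, all eigenvalues of $M_p$ except the largest are at most $m^{-1/2}$. Since $h_0(x)\leq\min(1,2^mx^{\tau m})$, we get for large $m$
\begin{equation}
\label{eq: base}
\E_{Y_0}\tr h_0(M_p)\leq1+(2Y_0)^n2^mm^{-\tau m/2}\leq1+e^{-m}.
\end{equation}

\emph{From one scale to the next.} Let $Y_j\leq Y\leq Y_{j+1}$. Expand $h_j$ into powers, and apply Lemma \ref{lem: moments} at both $Y$ and $Y_j$. The numbers $r_k$ cancel, leaving
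\begin{equation}
\label{eq: compare}
\begin{split}
|\E_Y\tr h_j(M_p)-\E_{Y_j}\tr h_j(M_p)|
&\leq2(3C_1)^{m_j}\big(Y_j^{-1/100}+Y_{j+1}^nL^{-\tau m_j}\big)\\
&\leq4e^{-m_j}.
\end{split}
\end{equation}
The last step uses the choice of $\kappa$, and the bound $\tau\log L\geq2n\kappa+1+\log(3C_1)$, which holds for large $m$.

By Lemma \ref{lem: sigmoid}, we have $(1-\delta_j)h_{j+1}\leq h_j$ on $[0,1]$, where $\delta_j=\exp(-cm2^{j/2})$. Writing $u_j=\E_{Y_j}\tr h_j(M_p)$, it follows that
\begin{equation*}
(1-\delta_j)u_{j+1}\leq\E_{Y_{j+1}}\tr h_j(M_p)\leq u_j+4e^{-m_j}.
\end{equation*}
Both $\sum\delta_j$ and $\sum e^{-m_j}$ are $O(e^{-cm})$. So \eqref{eq: base} gives $u_j\leq1+O(e^{-cm})$, uniformly in $j$.

Let $\nu(p)$ be the number of singular values of $T_p$ which are at least $\theta/2$. This is the number of eigenvalues of $M_p$ in $[4\tau,1]$. On that interval $h_j\geq1-e^{-cm}$, by Hoeffding's inequality. Together with \eqref{eq: compare}, this shows that
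\begin{equation*}
\E_Y\nu(p)\leq1+O(e^{-cm})\qquad\text{for all }Y\geq Y_0.
\end{equation*}
For $p\geq Y_0$ we have $\nu(p)\geq1$, because $\|T_p\|\geq\|\Pi F_p\Pi\|\geq1/2$. We can thus apply \eqref{eq: unweight} to $\nu-1$ along a geometric progression of scales, which gives for every $Y\geq2Y_0$
\begin{equation}
\label{eq: total}
\sum_{\substack{2Y_0\leq p\leq Y\\p\notin\cE}}(\nu(p)-1)\leq CN^{-c}\frac Y{\log Y}.
\end{equation}

\emph{Returning to $A_NFA_N$.} Let $p\geq2Y_0$, and fix a reduction of $f$ at $p$. For $a\in I_B$ we have $\|A_NS_a-A_N\|=O(B/N)$. Hence $A_NF_pA_N$ is within $O(1/Y_0)$ of $A_NT_pA_N$.

Let $\iota:\ell^2(\F_q)\to\ell^2(\cO/p)$ be the pullback map, scaled to be an isometry. It intertwines the two operators $A_N$. Also $\iota^*F_p\iota=\lambda F^\circ$, where $F^\circ$ is $F$ with the rows of the poles set to zero, and $\lambda=1-O(1/p)$ is the density of non-poles in the product of the other residue fields. The matrix $F-F^\circ$ has at most $d$ non-zero entries, and the entries of $A_N$ on $\F_q$ are $O(1/N+1/p)$. So $\|A_N(F-F^\circ)A_N\|=O(1/Y_0)$. Altogether,
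\begin{equation*}
s_i(A_NFA_N)\leq s_i(T_p)+O(1/Y_0)\qquad\text{for all }i,
\end{equation*}
and therefore $\nu_N(p)\leq\nu(p)$.

If $p\leq2Y_0$, then \eqref{eq: complete} shows that $A_NFA_N$ is within $O(p/N)$ of $\Pi$, and so $\nu_N(p)=1$. Part (1) now follows from \eqref{eq: total}, since $|\cE|=O(m^7)$ is at most $CN^{-c}Y/\log Y$ when $Y\geq2Y_0$. Part (2) follows from \eqref{eq: total} because $\cE$ is a fixed finite set when $N$ is fixed. \qed

\section{Mixing time bounds}
\label{sec: mixing}
Write $W_N=A_NFA_N$ and $U=\sum_a\mu(a)S_a$, so that $K=FU$. All of these matrices fix the constant functions.

\subsection{Proof of Theorem \ref{thm: expander}}
Take $\theta=1/2$. Suppose that $0<|\mathcal S|\leq q/2$ and $e(\mathcal S,\mathcal S^c)\leq\epsilon|\mathcal S|$, and let $\phi=1_{\mathcal S}-|\mathcal S|/q$. Then $\|F\phi-\phi\|$ and each $\|S_{\omega_i}\phi-\phi\|$ are at most $\sqrt{2\epsilon}\|\phi\|$. It follows that $\|W_N\phi-\phi\|\leq CN\sqrt\epsilon\|\phi\|$. Restricting $W_N$ to the span of $\phi$ and the constants gives $s_2(W_N)\geq1-CN\sqrt\epsilon$. For small $\epsilon$ and $N=\lfloor c\epsilon^{-1/2}\rfloor$, this forces $\nu_N(p)\geq2$, and Theorem \ref{thm: spectral}(1) applies. \qed

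\subsection{Proof of Theorem \ref{thm: non-bijective}}
Take $\theta=1/(8d)$ and $N=\lfloor c_0/\delta\rfloor$, where $c_0$ is a small constant and we may assume that $\delta\leq c_0$. By Theorem \ref{thm: spectral}(1), it is enough to treat the primes with $\nu_N(p)=1$. Let $\mathbf 1$ be the constant function of norm one. For any $\phi$,
\begin{equation*}
\|(I-\Pi)W_N\phi\|=\|W_N\mathbf 1\wedge W_N\phi\|\leq s_1(W_N)s_2(W_N)\|\phi\|\leq\sqrt{2d}\,\theta\|\phi\|.
\end{equation*}
The hypothesis on $\mu$ gives $\|UA_N-U\|=O(N\delta)$, so $K^2$ is within $O(c_0)$ of $FUW_NU$. If $v$ is a row vector with sum zero, then so is $vFU$. Hence
\begin{equation*}
\|vK^2\|\leq(2d\theta+O(c_0))\|v\|\leq\|v\|/2.
\end{equation*}
This shows that the stationary distribution is unique. Taking $v=\delta_x-\pi$ and using Cauchy--Schwarz gives the bound for even $t$, and the distance to stationarity is non-increasing in $t$. \qed

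\subsection{Proof of Theorem \ref{thm: bijective}}
Constants may now depend on $\mu$. Adding a constant to $f$ and translating $\mu$ in the opposite direction leaves the chain unchanged. So we may assume that $0\in\supp\mu$, and choose the basis $\omega_i$ inside $\supp\mu$. Take $\theta=1/2$.

\begin{lemma}
\label{lem: comparison}
Fix a bijective reduction of $f$ at $p$, and let $G$ be $K^2$ or $((I+K)/2)^2$. If $M=\nu_N(p)$, then $s_{M+1}(G)\leq1-cN^{-2}$.
\end{lemma}
\begin{proof}
Here $F$ is unitary. Suppose that $\|\phi\|=1$ and $\|K^2\phi\|\geq1-\eta$, and let $\phi'=FU\phi$. Then $\|\phi'\|\leq1$, and both $\|U\phi\|$ and $\|U\phi'\|$ are at least $1-\eta$. The identity
\begin{equation*}
\|\phi\|^2-\|U\phi\|^2=\frac12\sum_{a,b}\mu(a)\mu(b)\|S_a\phi-S_b\phi\|^2
\end{equation*}
shows that each $S_a$ with $a\in\supp\mu$ moves $\phi$ by $O(\sqrt\eta)$, and the same holds for $\phi'$. So $\|A_N\phi-U\phi\|$ and $\|A_N\phi'-\phi'\|$ are $O(N\sqrt\eta)$, and $W_N\phi$ is within $O(N\sqrt\eta)$ of $\phi'$. For $\eta=cN^{-2}$ this gives $\|W_N\phi\|>1/2$.

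By the min-max principle, $s_{M+1}(K^2)\leq1-\eta$. In the lazy case, $G-K^2/4$ has norm at most $3/4$, so $s_{M+1}(G)\leq1-\eta/4$.
\end{proof}

The spectral gap alone would give a constant in Theorem \ref{thm: bijective} that grows as the exceptional set shrinks. The next lemma avoids this, by showing that a few large singular values cost only an additive term.

\begin{lemma}
\label{lem: outliers}
Let $G$ be a doubly stochastic $q\times q$ matrix with $s_2(G)\leq1-\epsilon$ and $s_{M+1}(G)\leq1-\eta$, where $M\geq1$ and $0<\epsilon\leq\eta<1$. Then the mixing time of $G$ is at most
\begin{equation*}
C\big(\eta^{-1}\log q+\epsilon^{-1}M\log(2M)\big),
\end{equation*}
where $C$ is absolute.
\end{lemma}
\begin{proof}
Fix a starting point $x$, and let $v_t=(\delta_x-\pi)G^t$. Then $\|v_t\|\leq1$ and $\|v_t\|_1\leq2$. Put $\rho=1/(32M)$ and $r=\lceil\epsilon^{-1}\log(2/\rho)\rceil$. Let $Z$ be the restriction of $G^r$ to the row vectors with sum zero, so that $\|Z\|\leq\rho/2$. We have
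\begin{equation*}
\|v_t\wedge v_tZ\wedge\dots\wedge v_tZ^{2M-1}\|\leq\big(s_1(G)\cdots s_{2M}(G)\big)^t\leq(1-\eta)^{Mt}.
\end{equation*}
The left side is the product of the $2M$ singular values of the matrix with rows $v_tZ^i$, so the smallest of them is at most $(1-\eta)^{t/2}$. Hence there is a polynomial $\Phi$ of degree less than $2M$, whose coefficient vector has norm one, with $\|v_t\Phi(Z)\|\leq(1-\eta)^{t/2}$.

Write $\Phi(z)=\Phi_0(z)\cdot b\prod_\alpha(z-\alpha)$, where $\Phi_0$ is monic with all roots of modulus at most $\rho$, and each $|\alpha|>\rho$. Expanding the product shows that $|b|\prod_\alpha\max(1,|\alpha|)\geq2^{-2M}$. Moreover,
\begin{equation*}
\|(Z-\alpha)^{-1}\|\leq\frac2{|\alpha|}\leq\frac{2/\rho}{\max(1,|\alpha|)}.
\end{equation*}
It follows that $\|v_t\Phi_0(Z)\|\leq(4/\rho)^{2M}(1-\eta)^{t/2}$. This is at most $1/(4\sqrt q)$ for some $t\leq C\eta^{-1}(\log q+M\log(2M))$, and then $\|v_t\Phi_0(Z)\|_1\leq1/4$.

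The absolute values of the non-leading coefficients of $\Phi_0$ sum to at most $(1+\rho)^{2M}-1\leq1/8$. With $l=\deg\Phi_0<2M$, we conclude that $\|v_{t+lr}\|_1\leq1/4+2/8=1/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bijective}]
We may assume that $Y$ is large. Let $N=\lceil(\log Y)^{1/4}\rceil$. By Theorem \ref{thm: spectral} and Markov's inequality, all but a proportion $C(\log Y)^{-c}$ of the primes $p\leq Y$ satisfy
\begin{equation*}
p\geq\sqrt Y,\qquad \nu_N(p)=1,\qquad \nu_{N_0}(p)\leq(\log Y)^{1/4}.
\end{equation*}
For such $p$, Lemma \ref{lem: comparison} lets us apply Lemma \ref{lem: outliers} with $M\leq(\log Y)^{1/4}$, with $\epsilon=cN^{-2}$, and with the constant $\eta=cN_0^{-2}$. This gives
\begin{equation*}
t_{mix}\leq C\log q+C(\log Y)^{3/4}\log\log Y\leq C\log q.
\end{equation*}
For the lower bound, either chain can reach at most $(|\supp\mu|+1)^t$ states in $t$ steps.
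\end{proof}

\subsection{Proof of Theorem \ref{thm: cutoff}}
Let $\kappa=64(1+2\log C_0)$, with $C_0$ as in Proposition \ref{prop: count}, and take $c(d)=e^{-2\kappa}$. Then $H=H(\mu)\geq2\kappa$. In this proof $\cE$ is a fixed, sufficiently large finite set of primes, and implied constants may depend on $\mu$.

For $b\in(\supp\mu)^t$, let $\mu(b)=\prod_i\mu(b_i)$ and $f_b=(f+b_t)\circ\dots\circ(f+b_1)$. Distinct sequences give distinct polynomials, both over $\Q$ and modulo $p\notin\cE$. Indeed, just after the first step at which two sequences differ, the partial compositions $y,y'$ satisfy $0\leq\deg(y-y')<\deg y$. Then $f(y)-f(y')$ has degree $(d-1)\deg y+\deg(y-y')>0$, so the same inequalities hold after each later step. Writing $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, we have
\begin{equation}
\label{eq: HS}
\|K^t\|_{HS}^2=p\sum_b\mu(b)^2+\Psi_p(t),\qquad
\Psi_p(t)=\sum_{b\neq b'}\mu(b)\mu(b')\,|\{x\in\F_p:f_b(x)=f_{b'}(x)\}|.
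\end{equation}

For large $p$, the polynomial $f$ permutes $\F_p$ exactly when $x-y$ is the only absolutely irreducible factor of $f(x)-f(y)$ defined over $\F_p$ \cite[Chapter 7, Section 4]{LN}. The irreducible factors over $\overline\Q$ remain absolutely irreducible and distinct modulo large primes. Choose a squarefree $\Phi\in\Z[z]$ whose roots are permuted by the Galois group in the same way as these factors. It has degree at most $d$. If $\rho(p)$ is its number of roots in $\F_p$, then for $p\notin\cE$,
\begin{equation*}
\beta(p)=\prod_{j=2}^d\frac{j-\rho(p)}{j-1}
\end{equation*}
equals $1$ when $f$ permutes $\F_p$, and $0$ otherwise.

Using the intermediate values as unknowns, the equation $f_b(x)=f_{b'}(x)$ becomes a system of $2t$ equations in $2t$ unknowns. For $b\neq b'$ it has finitely many solutions over $\overline\Q$ and over $\overline\F_p$. Adding $i$ unknowns, each subject to $\Phi(z)=0$, multiplies the number of solutions in $\F_p$ by $\rho(p)^i$. So Proposition \ref{prop: count} gives numbers $r_t$ such that, for large $t$,
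\begin{equation}
\label{eq: Psi}
\E_Y\,\beta(p)\Psi_p(t)=r_t+O(e^{-t})\qquad\text{whenever }Y\geq e^{\kappa t}.
\end{equation}
When $\beta(p)=1$ we have $\|K\|\leq1$, and so $\|K^{t+1}\|_{HS}\leq\|K^t\|_{HS}$. Take $Y=e^{\kappa(t+1)}$, so that the first term in \eqref{eq: HS} is $O(e^{-t})$. Averaging gives $r_{t+1}\leq r_t+O(e^{-t})$. Thus the $r_t$ are bounded above.

Now let $Y$ be large, and set
\begin{equation*}
t=\big\lceil(\log Y+(\log Y)^{2/3})/H\big\rceil,\qquad u=\big\lceil(\log Y)^{2/3}\big\rceil.
\end{equation*}
Then $Y\geq e^{\kappa t}$. By \eqref{eq: Psi}, \eqref{eq: unweight} and Theorem \ref{thm: spectral}(1), all but a proportion $o(1)$ of the primes in $[5Y/4,7Y/4]$ satisfy both $\beta(p)\Psi_p(t)\leq\log Y$ and $\nu_N(p)=1$, where $N=\lceil(\log Y)^{1/4}\rceil$ and $\nu_N$ is as in Lemma \ref{lem: comparison}. Letting $Y$ run over the powers of $7/5$, these primes form a set of density one.

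Take such a prime with $\beta(p)=1$. By Lemma \ref{lem: comparison}, $\|K^{2u}-\Pi\|\leq\exp(-c(\log Y)^{1/6})$. Write $K^t=K'+K''$, where $K'$ is the contribution of the sequences with $\mu(b)\leq1/(2Y)$. By Chebyshev's inequality for $\log\mu(b)$, each row of $K''$ has sum $o(1)$. As in \eqref{eq: HS}, we have $\|K'\|_{HS}^2\leq1+\Psi_p(t)\leq1+\log Y$. Since $K^{t+2u}-\Pi=K^t(K^{2u}-\Pi)$, Cauchy--Schwarz gives
\begin{equation*}
\frac1p\sum_x\|K^{t+2u}(x,\cdot)-\pi\|_1\leq\|K'\|_{HS}\,\|K^{2u}-\Pi\|+o(1)=o(1).
\end{equation*}
As $t+2u=(1+o(1))\log p/H$, this proves the second limit.

Finally, let $t=\lfloor(1-\epsilon)\log p/H\rfloor$. By the law of large numbers, the sequences with $\mu(b)\geq p^{-1+\epsilon/2}$ have total probability $1-o(1)$. From any starting point they reach at most $p^{1-\epsilon/2}$ states, which proves the first limit. \qed

\end{document}
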